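\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{remarkbox}{\begin{remark}\pushQED{\qed}}{\popQED\end{remark}}

\DeclareMathOperator{\In}{in}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakI}{\mathfrak I}

\title{Gotzmann persistence in Clements--Lindstr\"om rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when minimal growth of a space of forms, in a polynomial ring modulo
powers of the variables, persists to the next degree. For monomials, this is
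the problem of deciding when an optimal set in a grid has an optimal shadow.
In characteristic zero, we give a numerical criterion, in terms of the degree
and the dimension, for persistence to hold for all such spaces. It is
necessary and sufficient outside one explicit family of dimensions, which
occurs only if the two largest exponents are finite and equal. We deduce a
classification of the rings in which persistence always holds, and replace an
asymptotic theorem of Kuzmanovski by an exact threshold.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le a_1\le\cdots\le a_n\le\infty$ and
$R=\Bbbk[x_1,\ldots,x_n]/(x_1^{a_1+1},\ldots,x_n^{a_n+1})$, where
$x_i^\infty=0$. Let $V$ be a subspace of $R_d$ and $L$ the lex segment of
$R_d$ of the same dimension. By a theorem of G.~F.~Clements and
B.~Lindstr\"om~\cite{CL}, $R_1L$ is a lex segment and
$\dim R_1V\ge\dim R_1L$. One calls $V$ \emph{Gotzmann} if equality holds. We
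say that \emph{persistence holds at $L$} if $R_1V$ is Gotzmann for every
Gotzmann $V\subseteq R_d$ with $\dim V=\dim L$. The monomials of $R$ form a
grid, and a set of monomials that spans a Gotzmann space is called
\emph{optimal}.

In a polynomial ring, persistence holds at every $L$
(G.~Gotzmann~\cite{Got}). If all $a_i=1$, the shadow of an optimal set is
optimal (Z.~F\"uredi and J.~R.~Griggs~\cite{FG} and, independently,
S.~L.~Bezrukov; see~\cite{AHH} for exterior algebras).
V.~Gasharov~\cite{Gas} found that persistence can fail modulo the cubes of
three variables. Gasharov, S.~Murai and I.~Peeva~\cite{GMP} proved a form of
the persistence theorem over every $R$; in view of that example, such a
theorem must assume more than minimal growth in one degree. Recently
N.~Kuzmanovski~\cite[Theorem~1.7]{Kuz} showed that modulo the $e$th powers of
the variables, an optimal set of $m$ monomials of degree $e+\kappa$ has an
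optimal shadow if $e$ is large enough in terms of $n$, $m$ and $\kappa$. He
asked for a complete solution to the problem of when an optimal set in a grid
has an optimal shadow~\cite[Section~1.5]{Kuz}.

We use the following conventions. The field $\Bbbk$ has characteristic zero,
which is no restriction in statements about monomials. Ideals and modules are
graded, and $\frakm=(x_1,\ldots,x_n)$. The lexicographic order has
$x_1>\cdots>x_n$. We identify a set $A$ of monomials with its span, and write
$\nabla A$ for its \emph{shadow}, the set of monomials in $R_1A$.

Our main result, Theorem~\ref{theorem:main}, gives two conditions on the last
monomial $x_1^{w_1}\cdots x_n^{w_n}$ of $L$. If $a_{n-1}<a_n$ or
$a_n=\infty$, then persistence fails at $L$, for spaces as well as for sets,
if and only if one of the conditions holds. In the other rings the same is
true unless $w_n=a_n-2$; for spaces, we need only exclude
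$(w_{n-1},w_n)=(1,a_n-2)$. We do not have a complete criterion for these
excluded segments; see Remark~\ref{remark:remaining}. They do not affect the
applications: we list all the rings in which persistence holds at every $L$
(Corollary~\ref{corollary:rings}), and we find the least $m$ for which the
conclusion of Kuzmanovski's theorem fails
(Corollary~\ref{corollary:threshold}).

The proofs rest on the principle that excess growth must be accounted for by
a relation of a lex ideal. This is familiar from the crystallization
principle of M.~Green~\cite{Gre} and, over $R$, from~\cite{GMP,MP}. We prove
the form that we need by slicing a stable ideal along the powers of a variable
and applying a restriction theorem of G.~Caviglia and
M.~Kummini~\cite[Theorem~3.10]{CK1}, as they do for Betti numbers
in~\cite[Theorem~3.1]{CK2}. Most of our work goes into showing that many
relations cannot cause excess growth. For this we use duality, and a variant
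of distraction that reaches a stable ideal in a single flat family of modules.

\section{Strongly stable ideals}
\label{sec:stable}

In this section $\Bbbk$ is algebraically closed and $a_n<\infty$. Let
$R^{(j)}$ be the subring generated by $x_1,\ldots,x_j$, and $\nabla_j$ the
shadow in $R^{(j)}$. For a set $A$ of monomials of one degree, put
\[
A^{(j)}=A\cap R^{(j)},\qquad
\tau_j(A)=\{u\in R^{(j-1)}: ux_j^{a_j}\in A\},\qquad
\alpha_j(A)=|A^{(j)}|-|\tau_j(A)|.
\]
We call $A$ \emph{strongly stable} if $x_i(u/x_j)$ is zero or lies in $A$
whenever $u\in A$, $x_j\mid u$ and $i<j$. A monomial ideal is strongly stable
if it is so in every degree. If $A$ is strongly stable and $x_j$ is the last
variable of $v\in\nabla A$, then $v/x_j\in A$. Therefore
\begin{equation}
\label{equation:shadow}
|(\nabla A)^{(j)}|=\alpha_1(A)+\cdots+\alpha_j(A).
\end{equation}

The next lemma is a case of~\cite[Theorem~3.10]{CK1}. We include a short
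proof.

\begin{lemma}
\label{lemma:restriction}
Let $A$ be strongly stable and $\Lambda$ a lex segment of the same degree, with
$|A|\ge|\Lambda|$. For all $j$ and $l$, the set $A^{(j)}$ has at least as many
elements of $x_j$-degree at most $l$ as $\Lambda^{(j)}$ has. If moreover $A$
is optimal and $|A|=|\Lambda|$, then $\alpha_j(A)=\alpha_j(\Lambda)$ and
$|(\nabla A)^{(j)}|=|(\nabla\Lambda)^{(j)}|$ for all $j$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and~\eqref{equation:shadow}. For
the first we may take $j=n$, since the case $l=0$ then allows induction on
$n$. Put $A_i=\{u\in R^{(n-1)}:ux_n^i\in A\}$, define $\Lambda_i$ likewise,
and let $A'_i$ be the lex segment of the same degree and size as $A_i$. As
$\nabla_{n-1}A_i\subseteq A_{i-1}$, the Clements--Lindstr\"om theorem gives
$\nabla_{n-1}A'_i\subseteq A'_{i-1}$. If the assertion fails, there are
$i\le l<i'$ and monomials $u\in\Lambda_i\setminus A'_i$ and
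$u'\in A'_{i'}\setminus\Lambda_{i'}$. Then $ux_n^i>u'x_n^{i'}$, so the
largest divisor of $u$ of degree $\deg u'$ is at least $u'$. This divisor lies
in $A'_{i'}$, whence $u\in A'_i$, a contradiction.
\end{proof}

For an $R$-module $M$, let $M^{[p]}$ be the quotient of
$R\otimes_\Bbbk M_{\le p}$ by the relations $x_i\otimes f=1\otimes x_if$,
$\deg f<p$. It is characterized by having generators and relations in degrees
at most $p$, and a map to $M$ that is bijective in degrees at most $p$. The
dimension of $M^{[p]}_q$ is upper semicontinuous in families in which the
Hilbert function of $M_{\le p}$ is constant.

\begin{lemma}
\label{lemma:truncation}
Suppose that an $R$-module $E$ has generators in degrees at most $d$ and
relations in degrees at most $d+1$. Then $(E_{\ge d})^{[d+1]}\to E$ is
bijective in degrees greater than $d+a_n$.
\end{lemma}

\begin{proof}
Write $R=S/P$ with $S=\Bbbk[x_1,\ldots,x_n]$, and lift a presentation of $E$
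to a presentation of an $S$-module $F$. Both $\operatorname{Tor}_1^S(F,\Bbbk)$
and $\operatorname{Tor}_2^S(F/F_{\ge d},\Bbbk)$ vanish in degrees greater than
$d+1$, so $F_{\ge d}$ is generated in degree $d$ and related in degree $d+1$.
Hence we have surjections
$F_{\ge d}/PF_{\ge d}\to(E_{\ge d})^{[d+1]}\to E_{\ge d}$. Their composite is
injective in degrees greater than $d+a_n$, where $PF$ and $PF_{\ge d}$ agree.
\end{proof}

Call a submodule $M\subseteq R^N$ a \emph{multiple} of an ideal $I$ if the
Hilbert functions of $M$, $\frakm M$, $M:\frakm$ and all the $M^{[p]}$ are $N$
times those of $I$, $\frakm I$, $I:\frakm$ and $I^{[p]}$. The multiples of $I$
in $R^N$ form a constructible subset of a product of Grassmannians.

The following proposition is a version of distraction by roots of unity, for
which see~\cite{MM} and~\cite[Lemma~4.2]{CK1}. The matrices in the proof are
those of a generalized Clifford algebra~\cite{BHS}. Forms with noncommutative
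coefficients are also used in~\cite{OAI}.

\begin{proposition}
\label{proposition:limit}
For every ideal $I$ there are a strongly stable ideal $B$, an integer $N\ge1$
and a flat family $M_t\subseteq R^N$ over a smooth curve such that
$M_0=B^{\oplus N}$ and $M_t$ is a multiple of $I$ for $t\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of ideals $B$ such that $B^{\oplus N}$ lies in the
closure of the set of multiples of $I$, for some $N$. It suffices to find a
strongly stable member. The set $\mathcal C$ contains $I$. Since the diagonal
torus acts on $R$, it is closed under taking lexicographic initial ideals.

Fix $i<j$, put $e=a_j+1$, and let $\zeta$ be a primitive $e$th root of unity.
On a vector space $U$ with basis $v_c$, $c\in\mathbb Z/e$, define
$Xv_c=\zeta^cv_c$ and $Yv_c=v_{c+1}$. The operator $z=x_jY+x_iX$ satisfies
$z^e=x_j^e+x_i^e=0$. For an $R$-module $M$, let $\Phi(M)$ be $M\otimes U$,
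with $x_j$ acting as $z$ and the other variables acting as before. The functor
$\Phi$ is exact and multiplies Hilbert functions by $e$. Since
$x_j=(z-x_iX)Y^{-1}$, it commutes with $M\mapsto\frakm M$ and
$M\mapsto M:\frakm$. In particular $\Phi(R)$ is generated by the
$1\otimes v_c$, and it is free, by counting dimensions. Hence $\Phi$ commutes
with $M\mapsto M^{[p]}$ as well, and takes multiples of $I$ to multiples of
$I$. It also commutes with flat limits of submodules.

By induction on $l$,
\[
x_j^l\otimes v_{c+l}=\prod_{0\le s<l}(z-\zeta^{c+s}x_i)\cdot(1\otimes v_c).
\]
So for a monomial ideal $B$ we have $\Phi(B)=\bigoplus_cD_c(B)\subseteq R^e$,
where $D_c$ is the linear map that sends $ux_j^l$, with $x_j\nmid u$, to
$u\prod_{0\le s<l}(x_j-\zeta^{c+s}x_i)$. The ideals $D_c(B)$ differ by
rescaling $x_i$, so they have the same initial ideal. Thus $B\in\mathcal C$
implies $\In D_0(B)\in\mathcal C$.

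Let the weight of a monomial be the number of smaller monomials of its degree,
and choose a monomial ideal $B\in\mathcal C$ of largest total weight. For each
monomial $u$, $D_0(u)$ is $u$ plus larger terms. Hence $B_q$ indexes a
non-zero Pl\"ucker coordinate of $D_0(B_q)$, and all the other non-zero
coordinates have larger weight. The initial space indexes the one of largest
weight, so $D_0(B)=B$. If $u\in B$ has $x_j$-degree $l\ge1$ and
$x_i(u/x_j)\ne0$, then this monomial occurs in $D_0(u)$ with coefficient
$-(1+\zeta+\cdots+\zeta^{l-1})\ne0$, so it lies in $B$. As $i<j$ were
arbitrary, $B$ is strongly stable.
\end{proof}

A monomial $v=ux_j^{a_j}$ of a monomial ideal $B$, with $u\in R^{(j-1)}$, is
\emph{critical of index $j$} if $u\notin B$ and $v/x_l\notin B$ for every
$x_l$ that divides $u$. Let $c_q(B)$ be the number of critical monomials of
degree $q$. The next result should be compared with the bounds on Betti
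numbers over $R$ in~\cite{MP}.

\begin{proposition}
\label{proposition:excess}
Let $I$ be an ideal and $\Lambda$ a lex ideal with the same Hilbert function in
degrees at most $p$. Suppose that $\Lambda_p=\nabla\Lambda_{p-1}$. Then
\[
|\nabla\Lambda_p|\le\dim R_1I_p\le\dim I^{[p]}_{p+1}
\le|\nabla\Lambda_p|+c_p(\Lambda).
\]
\end{proposition}

\begin{proof}
Only the last inequality needs proof. By Proposition~\ref{proposition:limit}
and semicontinuity, we may assume that $I=B$ is strongly stable. By the
Clements--Lindstr\"om theorem, $B_{p-1}$ is optimal and $B_p=\nabla B_{p-1}$.

The space $B^{[p]}_{p+1}$ is spanned by the $x_i\otimes v$ with $v\in B_p$.
Let $x_j$ be the last variable of $v$. Then
$x_i\otimes v=x_j\otimes x_i(v/x_j)$, so the elements with $i\ge j$ suffice.
Those among them with $x_iv\ne0$ correspond to the monomials of $\nabla B_p$.
The others have the form $x_j\otimes v$ with $v=ux_j^{a_j}$. Such an element
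is zero if $u\in B$, since it equals $x_j^{a_j+1}\otimes u$. It is also zero
if $v/x_l\in B$ for some $l<j$, since it equals $x_l\otimes x_j(v/x_l)$.
Therefore
\[
\dim B^{[p]}_{p+1}\le|\nabla B_p|+c_p(B)
=\sum_{j=1}^n\bigl(|B_p^{(j)}|-|E_j(B)|\bigr),
\quad\text{where}\quad
E_j(B)=\nabla_{j-1}\tau_j(B_{p-1})\cup B^{(j-1)}_{p-a_j}.
\]
The equality follows from~\eqref{equation:shadow}, because the critical
monomials of index $j$ correspond to $\tau_j(B_p)\setminus E_j(B)$. It holds
for $\Lambda$ too.

By Lemma~\ref{lemma:restriction}, we have $|B_p^{(j)}|=|\Lambda_p^{(j)}|$,
$\alpha_j(B_{p-1})=\alpha_j(\Lambda_{p-1})$, and
$|B_q^{(j)}|\ge|\Lambda_q^{(j)}|$ for all $q\le p$. In particular
$|\tau_j(B_{p-1})|\ge|\tau_j(\Lambda_{p-1})|$. So each of the two sets that
make up $E_j(B)$ is at least as large as its counterpart for $\Lambda$. These
counterparts are lex segments, so one of them is all of $E_j(\Lambda)$. Hence
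$|E_j(B)|\ge|E_j(\Lambda)|$, which completes the proof.
\end{proof}

Write $\bar R=R/(x_n)=R^{(n-1)}$ and $\bar\nabla=\nabla_{n-1}$, and use a bar
for images modulo $x_n$. For a lex segment $\Lambda$ of degree $q$, the
\emph{critical monomials of $\Lambda$} are the critical monomials of degree
$q+1$ of the ideal that it generates. Denote their number by $c(\Lambda)$.

\begin{lemma}
\label{lemma:slicing}
Let $M_t\subseteq R^N$ be a flat family over a smooth curve with
$M_0=B^{\oplus N}$, where $B$ is strongly stable, $B_q$ is optimal and
$B_{q+1}=\nabla B_q$. Let $\Lambda\subseteq R_q$ be the lex segment of size
$|B_q|$, and let $M$ be a general member of the family. Then
$\dim x_nM_q=N\dim x_nB_q$. Further, there are lex segments
$\Lambda_1,\ldots,\Lambda_N$ of $\bar R_q$, which contain $\bar\Lambda$ and
have the same shadow as $\bar\Lambda$, such that
$\sum_i|\Lambda_i|=\dim\bar M_q$ and
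\[
\dim R_1M_{q+1}-N|\nabla^2\Lambda|\le
\dim x_nM_{q+1}-N\dim x_n\nabla\Lambda+\sum_{i=1}^Nc(\Lambda_i).
\]
\end{lemma}

\begin{proof}
We have $\dim x_nM_q+\dim\bar M_{q+1}\le\dim M_{q+1}$, with equality at $t=0$.
Both terms on the left are lower semicontinuous, so both take their general
values at $t=0$, and $M_{q+1}/x_nM_q=\bar M_{q+1}$. Semicontinuity also gives
$M_{q+1}=R_1M_q$.

For a subspace $W$ of degree $q$ in a free $\bar R$-module, put
$\gamma(W)=\dim(\bar RW)^{[q+1]}_{q+2}$, computed over $\bar R$. The kernel of
$M_q\to\bar M_q$ lies in the socle of $RM_q/x_nRM_q$. The quotient by this
kernel is generated in degree $q$ and agrees with $\bar R\bar M_q$ in degrees
$q$ and $q+1$. Hence $\dim R_1M_{q+1}\le\dim x_nM_{q+1}+\gamma(\bar M_q)$.

Take the limit of $\bar M_q$ as $t\to0$, and then an initial subspace. The
result is $\bigoplus_iW_i$, for sets of monomials $W_i\supseteq\bar B_q$ with
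$\bar\nabla W_i=\bar B_{q+1}$. The dimension in degree $q+1$ is unchanged in
both steps, so $\gamma(\bar M_q)\le\sum_i\gamma(W_i)$. Let $\Lambda_i$ be the
lex segment of size $|W_i|$. By Lemma~\ref{lemma:restriction},
$\Lambda_i\supseteq\bar\Lambda$ and
$|\bar\nabla\Lambda_i|\le|\bar B_{q+1}|=|\bar\nabla\bar\Lambda|$, so the two
shadows coincide. Proposition~\ref{proposition:excess} now gives
$\gamma(W_i)\le|\bar\nabla^2\bar\Lambda|+c(\Lambda_i)$. Finally,
$|\nabla^2\Lambda|=\dim x_n\nabla\Lambda+|\bar\nabla^2\bar\Lambda|$.
\end{proof}

\section{Persistence}
\label{sec:persistence}

We again allow $a_i=\infty$ and any field of characteristic zero. Fix $d\ge1$
and a non-empty lex segment $L\subseteq R_d$, with last monomial
$w=x_1^{w_1}\cdots x_n^{w_n}$. Put
\[
\pi_i=x_1^{w_1}\cdots x_{i-1}^{w_{i-1}},\qquad t_i=w_i+\cdots+w_n,\qquad
\frakI=\{i<n:w_i>0\}.
\]
A monomial $v=ux_j^{a_j}$ of degree $d+1$, with $u\in R^{(j-1)}$, is critical
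for $L$ exactly when $2\le a_j<\infty$ and $v/x_j$ is its only divisor in $L$.
Comparing $u$ with $\pi_j$ at the first exponent where they differ, we see that
the critical monomials of such an index $j$ are
\begin{equation}
\label{equation:critical}
\begin{aligned}
&\pi_jx_j^{a_j},&&\text{if } t_j=a_j-1,\text{ and}\\
&\pi_ix_i^{w_i+1}x_j^{a_j},&&\text{for } i<j \text{ with } w_i<a_i
\text{ and } t_{i+1}=a_j>t_j.
\end{aligned}
\end{equation}
For $i\in\frakI$, put
\[
\sigma_i=\pi_ix_i^{w_i-1}x_{i+1}^{a_{i+1}}\cdots x_{n-1}^{a_{n-1}}
\quad\text{and}\quad
r_i=d-\deg\sigma_i=w_n+1-\sum_{i<l<n}(a_l-w_l).
\]
(If some $a_l$ here is infinite, only $r_i=-\infty$ is defined.) We call
$\sigma_ix_n^{r_i}$ an \emph{exposed} monomial if $0\le r_i\le a_n-2$. Consider
the following conditions on $w$:
\begin{itemize}
\item[(A)] $t_j=a_j-1>w_n$ for some $j$.
\item[(B)] Some exposed monomial does not divide some critical monomial of
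$L$.
\end{itemize}

\begin{theorem}
\label{theorem:main}
With the notation above:
\begin{enumerate}
\item\label{item:holds} If neither \textup{(A)} nor \textup{(B)} holds, then
persistence holds at $L$.
\item\label{item:sets} If \textup{(B)} holds, or if \textup{(A)} holds and
$w_n\ne a_n-2$, then some optimal set of $|L|$ monomials of degree $d$ has a
shadow that is not optimal.
\item\label{item:spaces} If \textup{(A)} holds, $w_n=a_n-2$ and $w_{n-1}=0$,
then persistence fails at $L$.
\end{enumerate}
\end{theorem}

If (A) holds and $w_n=a_n-2$, then $t_j=a_n-1$ and $a_j=a_n$, so
\begin{equation}
\label{equation:exceptional}
w=\pi_kx_kx_n^{a_n-2}\quad\text{for some $k<n$ with $a_k=a_n<\infty$}.
\end{equation}
For every other $w$, therefore, persistence for sets and persistence for
spaces are both equivalent to the absence of (A) and (B). For spaces, only the
case $k=n-1$ of~\eqref{equation:exceptional} has to be excluded.

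As an illustration, take $(a_1,a_2,a_3)=(2,2,2)$ and $w=x_1x_3$, which are the
numerical data of Gasharov's example. The exposed monomial $x_2^2$ does not
divide the critical monomial $x_1x_3^2$, so persistence fails. For $(2,2,3)$
and the same $w$, the only critical monomial is $x_1x_2^2$, and persistence
holds.

In the proof we may assume that $L\ne R_d$. Then $\frakI$ is non-empty; let
$k$ be its largest element. Note that $r_i\le r_k$ for $i\in\frakI$, and that
$t_j>w_n$ if and only if $j\le k$. Replacing the infinite $a_i$ by a large
integer changes neither $R_{\le d+2}$ nor the hypotheses, so we assume that
$a_n<\infty$.

\begin{remarkbox}
\label{remark:J}
Let $J$ be the span of the monomials whose exponent vector is
lexicographically at least $(w_1,\ldots,w_{n-1},0)$. It is a lex ideal,
generated by monomials of $R^{(n-1)}$ of degree at most $d$, and $J_d=L$. The
socle of $\bar R/\bar J$ is spanned by the $\sigma_i$, and that of $R/J$ by the
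$\sigma_ix_n^{a_n}$, $i\in\frakI$. If $u\in R^{(j-1)}$, $u\notin J$ and
$ux_j^{a_j}\in J$, then $u=\pi_j$ and $j\le k$. Hence every critical monomial
of $J$ has degree $d-t_j+a_j$ for some $j\le k$. In particular, $c_{d+1}(J)=0$
if (A) fails.
\end{remarkbox}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\eqref{item:sets}
and~\eqref{item:spaces}]
Suppose that the exposed monomial $u$ does not divide the critical monomial
$v$, of index $j$. Let $V=(L\setminus\{v/x_j\})\cup\{u\}$. Since $x_lu\in J$
for $l<n$, we have $\nabla V\subseteq(\nabla L\setminus\{v\})\cup\{x_nu\}$. By
the Clements--Lindstr\"om theorem equality holds, so $V$ is optimal. Now
$x_jv=0$, and $x_lv=x_j\cdot x_l(v/x_j)$ for $l\ne j$. Hence $\nabla^2V$
contains $\nabla^2L$. It also contains $x_n^2u\notin J$, so $\nabla V$ is not
optimal.

Next suppose that (A) holds for $j$. Put $t=t_j$ and
$S'=\Bbbk[x_j,\ldots,x_n]$, and let $R'$ be the image of $S'$ in $R$. The ideal
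$J'=(\pi_ix_i^{w_i+1}:i<j)$ is generated in degrees at most $d$. For a
subspace $A\subseteq R'_t$, the space $V=J'_d\oplus\pi_jA$ satisfies
$R_sV=J'_{d+s}\oplus\pi_jR'_sA$ for all $s$. The segment $L$ arises in this way
from a lex segment $L'\subseteq R'_t$. The rings $R'$ and $S'$ agree in degrees
at most $t+1$, and $R'_{t+2}$ is $S'_{t+2}$ modulo the powers $x_l^{t+2}$ with
$a_l=a_j$. So it suffices to find $A$ such that $AS'$ and $L'S'$ have the same
Hilbert function, and these powers span a larger space modulo $AS'$ than
modulo $L'S'$.

Assume that $w_n\ne a_n-2$, so that $w_n\le a_n-3$. Let $h$ be the least index
with $h\ge j$ and $w_h>0$; then $h<n$. We have
$L'=(x_j,\ldots,x_{h-1})_t\cup x_hL''$, where $L''$ is the lex segment of
$\Bbbk[x_h,\ldots,x_n]_{t-1}$ that ends in $w/(\pi_jx_h)$. Let $A''$ be $L''$
with $x_h$ renamed $x_j$, and put $A=(x_{j+1},\ldots,x_h)_t\cup x_nA''$. Then
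$AS'$ and $L'S'$ have the same Hilbert function. The pure powers in $L'$ are
$x_j^t,\ldots,x_h^t$. Those in $A$ are $x_{j+1}^t,\ldots,x_h^t$ and, if
$w_n=t-1$, also $x_n^t$; but in that case $a_n\ge w_n+3>a_j$. So $A$ is as
required. This proves~\eqref{item:sets}.

In~\eqref{item:spaces}, $w$ has the form~\eqref{equation:exceptional} with
$k\le n-2$. Take $j=k$, so that $L'=x_kS'_{t-1}$, and let
$A=(x_k+\cdots+x_n)S'_{t-1}$. The powers $x_k^{t+2},\ldots,x_n^{t+2}$ are
linearly independent modulo $x_k+\cdots+x_n$, but not modulo $x_k$.
\end{proof}

For~\eqref{item:holds} we may extend scalars, so that
Section~\ref{sec:stable} applies. Fix a Gotzmann space $V\subseteq R_d$ of
dimension $|L|$, and put $I=RV$.

The ring $R$ is Gorenstein, with socle in degree $a_1+\cdots+a_n$. Write
$\perp$ for orthogonal complements under the resulting pairings on $R$ and
$R^N$. This operation takes submodules to submodules, and preserves lex ideals
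and strongly stable ideals. Moreover $\frakm M^\perp=(M:\frakm)^\perp$. Put
$d'=a_1+\cdots+a_n-d-1$. By Remark~\ref{remark:J}, $J^\perp$ is generated in
degrees at most $d'+1+r_k-a_n$. Let $v=ux_j^{a_j}$ be a critical monomial of
$(J^\perp)_{\ge d'}$ of degree greater than $d'$. Every minimal generator of
$J^\perp$ that divides $v$ is divisible by $u$. Hence
\begin{equation}
\label{equation:dual}
\deg v\le d'+1+r_k-(a_n-a_j).
\end{equation}

\begin{lemma}
\label{lemma:descent}
Suppose that \textup{(A)} fails. If $r_k<0$, or if $r_k=0$ and
$\dim(I:\frakm)_{d-1}\ge|J_{d-1}|$, then $R_1V$ is Gotzmann.
\end{lemma}

\begin{proof}
Let $K$ be the ideal generated by $(R_1V)^\perp\subseteq R_{d'}$. The lex ideal
$\Lambda=(J^\perp)_{\ge d'}$ is generated in degree $d'$, so
$\dim K_q\ge|\Lambda_q|$ for all $q$. Since $K_{d'+1}\subseteq V^\perp$, these
two spaces are equal, and $\dim K_q=|\Lambda_q|$ for $q\le d'+1$. If $r_k=0$,
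the hypothesis extends this to $q=d'+2$. By~\eqref{equation:dual},
Proposition~\ref{proposition:excess} and induction, it holds for all $q$.

The ideal $K^\perp$ therefore has the Hilbert function of $J$ in degrees at
most $d+1$, and its component of degree $d+1$ is $R_1V$. As $c_{d+1}(J)=0$,
Proposition~\ref{proposition:excess} gives $\dim R_2V=|J_{d+2}|$.
\end{proof}

\begin{lemma}
\label{lemma:noExposed}
Suppose that \textup{(A)} fails, that $a_n\ge2$ and $r_k\ge0$, and that there
is no exposed monomial. Then $R_1V$ is Gotzmann.
\end{lemma}

\begin{proof}
We have $w_n+1\ge r_k\ge a_n-1$. So for $j\le k$ we get $t_j\ge a_j-1$ and,
since (A) fails, $t_j\ge a_j$.

Choose $B$ for $I$ as in Proposition~\ref{proposition:limit}. Then $B_d$ is
optimal and $B_{d+1}=\nabla B_d$. Put $s=d-a_n$ and
$T_q=\{u\in\bar R_q:ux_n^{d-q}\in B_d\}$ for $s\le q\le d$. By stability,
these are the components in those degrees of the ideal $T$ of $\bar R$ that
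they generate.

We claim that $|T_q|=|\bar J_q|$ for $s\le q\le d+1$. For $q=s$ and $q=d+1$,
this is the second assertion of Lemma~\ref{lemma:restriction}. As there is no
exposed monomial, $\bar R/\bar J$ has no socle in degrees $s+2,\ldots,d$. If
$|T_q|>|\bar J_q|$ in one of these degrees, the Clements--Lindstr\"om theorem
would give $|T_{d+1}|>|\bar J_{d+1}|$. So $|T_q|\le|\bar J_q|$ for
$s+2\le q\le d$, and Lemma~\ref{lemma:restriction}, with $j=n$ and $l=a_n-2$,
forces equality. The case $q=s+1$ follows from $|B_d|=|L|$.

A critical monomial $ux_j^{a_j}$ of $\bar J_{\ge s}$ of degree greater than $d$
would have $\deg u>s$, and so would be critical for $J$. There is none, by
Remark~\ref{remark:J}. Applying Proposition~\ref{proposition:excess}
repeatedly, we find that $T$ has the Hilbert function of $\bar J_{\ge s}$, and
that its relations lie in degrees at most $d+1$. The relations of
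$E=T\otimes_{\bar R}R$ lie in the same degrees. Also $\dim E_q=|J_q|$ for
$q\ge d$, and $E_{\ge d}$ agrees with $B$ in degrees at most $d+1$. For
$p=d+a_n+1$, semicontinuity and Lemma~\ref{lemma:truncation} now give
\[
\dim I_p\le\dim I^{[d+1]}_p\le\dim B^{[d+1]}_p=\dim E_p=|J_p|.
\]
On the other hand, $R/J$ has no socle in degrees $d+2,\ldots,p-1$. Hence
$\dim I_{d+2}>|J_{d+2}|$ would imply $\dim I_p>|J_p|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\eqref{item:holds}]
Put $c=c(L)$, and let $f$ be the number of exposed monomials. If $c=0$, apply
Proposition~\ref{proposition:excess}. If $c>0$ and $f=0$, then $a_n\ge2$, and
Lemma~\ref{lemma:descent} or Lemma~\ref{lemma:noExposed} applies. So assume
that $c$ and $f$ are positive.

We first determine the shape of $w$. Let $u=\sigma_ix_n^{r_i}$ be exposed and
let $v$ be critical, of index $j$. Since (B) fails and $u\notin L$, we have
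$u=v/x_l$ for some $l<j$. Thus the last variable of $u$ is $x_j$, and it has
exponent $a_j$. This forces $j<n$ and $r_i=0$, hence $i<n-1$ and $j=n-1$. The
equation $r_i=0$ reads
\[
t_{n-1}-(a_{n-1}-1)=\sum_{i<l<n-1}(a_l-w_l),
\]
and $t_{n-1}<a_{n-1}$ by~\eqref{equation:critical}. So $t_{n-1}=a_{n-1}-1$.
Since (A) fails, $w_n=a_{n-1}-1$. As there is no critical monomial of index
$n$, it follows that $a_{n-1}<a_n$. Further, $w_{n-1}=0$, so
$0=r_i\le r_k\le w_n+1-a_{n-1}=0$. If $f\ge2$, every critical monomial is the
least common multiple of two fixed exposed monomials. Therefore
\begin{equation}
\label{equation:cf}
c=1\quad\text{or}\quad f=1.
\end{equation}

Choose $B$, $N$ and $M_t$ for $I$ as in Proposition~\ref{proposition:limit}.
Let $M$ be a general member of the family, and put
$\eta=\dim\bar M_d-N|\bar L|$. We claim that
\begin{align}
N\bigl(|J_{d-1}|-\dim(I:\frakm)_{d-1}\bigr)&\le\eta,
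\label{equation:down}\\
N\bigl(\dim R_2V-|J_{d+2}|\bigr)&\le c\,(N-\eta/f).
\label{equation:up}
\end{align}
These inequalities prove the theorem. Indeed, if
$\dim(I:\frakm)_{d-1}\ge|J_{d-1}|$, then Lemma~\ref{lemma:descent} applies.
Otherwise $\eta\ge N$, so the integer $\dim R_2V-|J_{d+2}|$ is at most
$c(1-1/f)$, which is less than $1$ by~\eqref{equation:cf}.

For~\eqref{equation:down}, apply Lemma~\ref{lemma:slicing} to the family
$M_t^\perp$, with $q=d'$ and $\Lambda=(J^\perp)_{d'}$. Its hypotheses hold,
because $B^\perp$ and $J^\perp$ have the same dimensions in degrees $d'$ and
$d'+1$, and $J^\perp$ is generated in degrees at most $d'$.
By~\eqref{equation:dual} and $a_{n-1}<a_n$, the segment $\bar\Lambda$ has no
critical monomial. Neither has a larger segment with the same shadow, so all
$c(\Lambda_i)$ vanish. By duality, the left side of the inequality in the
lemma is the left side of~\eqref{equation:down}. The kernel of $x_n$ on
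$(M^\perp)_{d'+1}$ is $(M_d+x_nR^N_{d-1})^\perp$, which has dimension
$N\dim\bar R_d-\dim\bar M_d$. Likewise its kernel on $\nabla\Lambda=L^\perp$
has dimension $\dim\bar R_d-|\bar L|$. So the right side is $\eta$.

For~\eqref{equation:up}, apply Lemma~\ref{lemma:slicing} to $M_t$, with $q=d$
and $\Lambda=L$. The kernel $Z$ of $x_n$ on $M_d$ has the same dimension as at
$t=0$, so it specializes to the kernel there. Hence
\[
\dim R_1Z\ge N|\bar\nabla\tau_n(B_d)|\ge N|\bar\nabla\tau_n(L)|
=N|\tau_n(\nabla L)|.
\]
The second step uses $|\tau_n(B_d)|=|\tau_n(L)|$, from
Lemma~\ref{lemma:restriction}, and the third uses that $L$ has no critical
monomial of index $n$. Since $x_n$ annihilates $R_1Z$, we get
$\dim x_nM_{d+1}\le N\dim x_n\nabla L$.

It remains to bound $\sum_ic(\Lambda_i)$. The elements of
$\Lambda_i\setminus\bar L$ lie in the socle of $\bar R/\bar J$ in degree $d$,
so they are exposed monomials. Thus at least $\eta/f$ of the $\Lambda_i$ differ
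from $\bar L$. The last monomial of such a segment is divisible by
$x_{n-1}^{a_{n-1}}$, so $c(\Lambda_i)=0$ by~\eqref{equation:critical}, applied
in $\bar R$. The remaining segments have $c(\Lambda_i)=c$. This
proves~\eqref{equation:up}.
\end{proof}

\begin{remarkbox}
\label{remark:remaining}
The theorem leaves undecided the segments~\eqref{equation:exceptional} that do
not satisfy (B); for spaces, it leaves only those with $k=n-1$. The criterion
does not extend to them unchanged. Let all $a_i=2$; in the following examples
(A) holds and (B) fails. If $n=2$ and $w=x_1$, then $R_2L=R_3$, so persistence
holds. If $n=3$ and $w=x_1$, then persistence holds for sets, by symmetry, but
fails for spaces. If $n=4$ and $w=x_1x_3$, it fails for sets: the first two
shadows of $\{x_1^2,x_1x_2,x_2^2\}$ have sizes $8$ and $14$, and those of $L$
have sizes $8$ and $13$.

For every $L$ without exception, Proposition~\ref{proposition:excess}
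and~\eqref{equation:critical} bound the failure of persistence:
$\dim R_2V-\dim R_2L\le c(L)\le\binom{n+1}{2}$.
\end{remarkbox}

\section{Few rings have persistence in every degree}

We give two applications of Theorem~\ref{theorem:main}. The first shows how far
the theorems of Gotzmann and of Bezrukov and F\"uredi--Griggs extend.

\begin{corollary}
\label{corollary:rings}
The following are equivalent:
\begin{enumerate}
\item Persistence holds at every lex segment of $R$.
\item The shadow of every optimal set of monomials of $R$ is optimal.
\item Either $n=1$, or every $a_i$ is $1$ or $\infty$, or $(a_1,\ldots,a_n)$ is
$(2,2)$, $(1,a)$ or $(1,1,a)$ for some $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). We may suppose that $2\le a_j<\infty$
for some $j$. If this happens for some $j<n$, then $w=x_j^{a_j-1}$ satisfies
(A), so $a_n=2$ by Theorem~\ref{theorem:main}\eqref{item:sets}. Otherwise
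$a_1=\cdots=a_{n-1}=1$. In both cases $2\le a_n<\infty$. If
$a_2+\cdots+a_{n-1}\ge2$, choose $w$ with $w_1=1$, $w_n=a_n-1$ and
$\sum_{1<l<n}(a_l-w_l)=2$. Then $\sigma_1x_n^{a_n-2}$ is exposed and
$\pi_nx_n^{a_n}$ is critical. Their $x_n$-degrees differ by $2$ and their
degrees by $1$, so (B) holds, a contradiction. Hence
$a_2+\cdots+a_{n-1}\le1$, and (iii) follows.

Assume (iii). The case $n=1$ is trivial. If every $a_i$ is $1$ or $\infty$,
there are no critical monomials. For $(1,a)$ and $(1,1,a)$, condition (A) never
holds. If there is a critical monomial, then $w_n=a-1$, so every $r_i$ is at
least $a-1$ and (B) fails. For $(2,2)$ there are no exposed monomials, and (A)
holds only for $w=x_1$, which is treated in Remark~\ref{remark:remaining}. Thus
(i) holds.
\end{proof}

The second application is the sharp form of~\cite[Theorem~1.7]{Kuz}. The size
of the set is fixed there; in fact it may grow like $e^{n-1}/(n-1)!$.

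\begin{corollary}
\label{corollary:threshold}
Let $n\ge3$, $\kappa\ge0$, $e\ge\kappa+4$ and
$R=\Bbbk[x_1,\ldots,x_n]/(x_1^e,\ldots,x_n^e)$. Put
\[
m_0=\binom{e+n-4}{n-1}-\binom{\kappa+n-1}{n-1}+1.
\]
If $V\subseteq R_{e+\kappa}$ is Gotzmann and $\dim V<m_0$, then $R_1V$ is
Gotzmann. There is an optimal set of $m_0$ monomials of degree $e+\kappa$ whose
shadow is not optimal.
\end{corollary}

\begin{proof}
The number of monomials of degree $e+\kappa$ with $x_1$-degree at least
$\kappa+3$ is $\sum_{t=\kappa+1}^{e-3}\binom{t+n-2}{n-2}=m_0-1$. If $w$ is one
of them, then $t_1\ge e$ and $t_j\le e-3$ for $j\ge2$. So there is no critical
monomial, and persistence holds. The next monomial is
$w=x_1^{\kappa+2}x_2^{e-2}$. It satisfies (A) with $j=2$, and
$w_n=0\ne e-3$. Now apply Theorem~\ref{theorem:main}\eqref{item:sets}.
\end{proof}

\begin{thebibliography}{GMP11}

\bibitem[AHH97]{AHH}
A.~Aramova, J.~Herzog and T.~Hibi, \emph{Gotzmann theorems for exterior
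algebras and combinatorics}, J. Algebra \textbf{191} (1997).

\bibitem[BHS88]{BHS}
J.~Backelin, J.~Herzog and H.~Sanders, \emph{Matrix factorizations of
homogeneous polynomials}, Lecture Notes in Math., vol.~1352, Springer, 1988.

\bibitem[CK13]{CK1}
G.~Caviglia and M.~Kummini, \emph{Poset embeddings of Hilbert functions},
Math. Z. \textbf{274} (2013), 809--819.

\bibitem[CK14]{CK2}
G.~Caviglia and M.~Kummini, \emph{Poset embeddings of Hilbert functions and
Betti numbers}, J. Algebra \textbf{410} (2014).

\bibitem[CL69]{CL}
G.~F.~Clements and B.~Lindstr\"om, \emph{A generalization of a combinatorial
theorem of Macaulay}, J. Combinatorial Theory \textbf{7} (1969).

\bibitem[FG86]{FG}
Z.~F\"uredi and J.~R.~Griggs, \emph{Families of finite sets with minimum
shadows}, Combinatorica \textbf{6} (1986).

\bibitem[Gas98]{Gas}
V.~Gasharov, \emph{Green and Gotzmann theorems for polynomial rings with
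restricted powers of the variables}, J. Pure Appl. Algebra \textbf{130}
(1998).

\bibitem[GMP11]{GMP}
V.~Gasharov, S.~Murai and I.~Peeva, \emph{Applications of mapping cones over
Clements--Lindstr\"om rings}, J. Algebra \textbf{325} (2011).

\bibitem[Got78]{Got}
G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom
eines graduierten Ringes}, Math. Z. \textbf{158} (1978).

\bibitem[Gre98]{Gre}
M.~Green, \emph{Generic initial ideals}, Six lectures on commutative algebra,
Progr. Math., vol.~166, Birkh\"auser, 1998.

\bibitem[Kuz26]{Kuz}
N.~Kuzmanovski, \emph{A structural property of generic initial ideals},
arXiv:2608.17281.

\bibitem[MM11]{MM}
J.~Mermin and S.~Murai, \emph{The lex-plus-powers conjecture holds for pure
powers}, Adv. Math. \textbf{226} (2011).

\bibitem[MP12]{MP}
S.~Murai and I.~Peeva, \emph{Hilbert schemes and Betti numbers over
Clements--Lindstr\"om rings}, Compos. Math. \textbf{148} (2012).

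\bibitem[Ope26]{OAI}
OpenAI, \emph{Commuting division-coefficient forms and the Artinian
Eisenbud--Green--Harris conjecture}, preprint, 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
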